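\documentclass[preprint,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{\textit{et al.}}

\begin{document}

\title{Model-Independent Nanofriction Characterization\\
of Corrugated Surfaces from the Width of the Friction Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friction maps recorded with the Atomic Force Microscope (AFM) on corrugated samples
are distorted by the local slope. Existing topographic corrections either assume that
friction is linear in the load or require the instrumental offset of the lateral
signal, which is hard to measure. We show that neither is necessary. Using only the
width of the friction loop, and including the slopes along and across the scan line,
we recover an arbitrary smooth friction law pixel by pixel, with an error bound that
is optimal up to a constant factor. When the same law is probed over a suitable range
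of tilts the recovery is exact, and for small friction the errors in the data are
amplified by the optimal factor 3. Finally, three tilts in the ratio $1:2:4$ determine
the law uniquely from a finite load window, whereas no pair of non-zero tilts does so
for all laws. We describe the resulting protocol, which requires no friction model, no
offset and no measurement of adhesion.
\end{abstract}

\maketitle

\section{Introduction}

Friction at nanometer-sized contacts limits the performance of coatings and
miniaturized mechanical devices. Its dependence on the load is the main experimental
signature of the contact regime. A linear dependence is usually associated with many
asperities, a sublinear one with a single adhesive asperity, and transitions between
the two are expected~\cite{jkr,dmt,mo}.

Friction Force Microscopy (FFM) gives access to this dependence with high spatial
resolution. By repeating a scan at many loads one obtains a lateral force vs.\ load
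curve for every pixel~\cite{pod,bosse}. On a corrugated sample this curve is not the
friction law, because the slope mixes the normal and tangential forces and makes the
true load different in Trace and Retrace.

The force balance on a slope underlies both the analysis of topographic
artifacts~\cite{sun,marsden} and the wedge calibration of the
cantilever~\cite{ogle,var,khare}. The working formulas of these methods are derived
for friction linear in the load. Podest\`a, Fantoni and Milani~\cite{pod} asked whether
the topographic correction can be made model-independent. They found that the direct
approach needs the instrumental offset of the lateral signal, which drifts and depends
on the load, and they judged it unreliable. They therefore postulated a linear law with
an adhesive term and solved that case for slopes along the scan line. Calibration has
since been freed from sliding on a wedge~\cite{li,lefever}, but we know of no
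topographic correction that dispenses with both the friction model and the offset.

Here we give such a correction. Our results are the following.
\begin{itemize}
\item[(A)] At a single pixel, the loop width gives any smooth friction law through a
scalar equation, with an explicit error bound that no method can improve by more than
a constant factor. The lowest order already contains the correction of
Ref.~\onlinecite{pod}.
\item[(B)] With a suitable range of tilts the correction is exact, even for laws with
kinks, and it is stable against noise.
\item[(C)] The smallest number of non-zero tilts that determines every law from a
finite load window is three.
\end{itemize}
The work is theoretical, and all the numbers quoted follow from the formulas.

In sections~\ref{s:balance} and~\ref{s:laws} we derive the force balance and specify
the friction laws allowed; in section~\ref{s:offset} we identify the information lost
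with the offset; in sections~\ref{s:one} and~\ref{s:many} we obtain the correction for
one and for several tilts. Section~\ref{s:protocol} describes the protocol,
section~\ref{s:results} compares it with the linear correction, and
section~\ref{s:concl} concludes. The error bounds and the uniqueness statement are
proved in the appendices.

\section{\label{s:balance}FFM on corrugated samples: the force balance in three
dimensions}

Let the tip be scanned along $x$ over a surface of height $h(x,y)$, and set
$p=\partial_xh=\tan\theta$, $q=\partial_yh$ and $S=(1+p^2+q^2)^{1/2}$. The local normal
and the direction of sliding in Trace are
\begin{equation}
\boldsymbol\nu=(-p,-q,1)/S,\qquad \mathbf e=(\cos\theta,0,\sin\theta).
\end{equation}
As in Ref.~\onlinecite{pod}, we consider steady sliding on a surface that is flat on
the scale of the contact. Friction opposes the motion and obeys the same law in both
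directions. The force of the sample on the tip is then
\begin{equation}
\mathbf F=n\,\boldsymbol\nu\mp f(n)\,\mathbf e ,
\end{equation}
where the upper sign refers to Trace, $n$ is the net normal force, and $f(n)$ is the
unknown friction law.

The feedback keeps $L=F_z+\kappa F_y$ at its setpoint. The known constant $\kappa$
describes the response of the vertical channel to a force along the
cantilever~\cite{warmack}; an ideal instrument has $\kappa=0$. We assume $\kappa q<1$
and put $\gamma=S/(1-\kappa q)$. The lateral signal is $-F_x+T_{instr}$, where the
offset $T_{instr}$ may depend on the pixel and on the load but is the same in Trace
and Retrace. Hence
\begin{equation}
L=\frac{n}{\gamma}\mp f(n)\sin\theta,\qquad
\left.\begin{matrix}TR\\RETR\end{matrix}\right\}
=\frac{np}{S}\pm f(n)\cos\theta+T_{instr}. \label{e:signals}
\end{equation}

We introduce the reduced load and the reduced tilt
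\begin{equation}
s=\gamma L,\qquad t=\gamma\,|\sin\theta| . \label{e:st}
\end{equation}
For $q=0$ one has $t=|\tan\theta|$. By Eq.~\ref{e:signals}, the normal forces in the
uphill ($+$) and downhill ($-$) passes satisfy
\begin{equation}
n_\pm=s\pm t f(n_\pm). \label{e:npm}
\end{equation}
Let $w$ be the mean of the two friction forces,
\begin{equation}
w(s,t)=\tfrac12\,[f(n_+)+f(n_-)]. \label{e:w}
\end{equation}
Then $n_+-n_-=2tw$, and the half width $W=(TR-RETR)/2$ of the friction loop is
\begin{equation}
W=\left(\cos\theta+|p|\,t/S\right)w . \label{e:W}
\end{equation}
For $\kappa=0$ this is simply $w=W\cos\theta$. The three quantities $s$, $t$ and $w$
are thus measured without knowing $T_{instr}$. We call $w$ the width. The topographic
correction consists in solving Eqs.~\ref{e:npm} and~\ref{e:w} for the function $f$.

\section{\label{s:laws}Adhesion and the admissible friction laws}

In the notation of Ref.~\onlinecite{pod}, $n=N-A$, where $N$ is the total load and $A$
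the adhesion force. Only this difference enters the force balance. Adhesion, whether
constant or load-dependent, is therefore part of the function $f(n)$ and need not be
measured.

We call a law \emph{admissible} if, over the range of normal forces probed,
\begin{equation}
f>0,\qquad |f(n)-f(n')|\le\mu\,|n-n'|,\qquad \beta\equiv\mu t<1 . \label{e:adm}
\end{equation}
When several tilts are used, $\beta$ refers to the largest. Outside the probed range we
may continue $f$ by constants. The bound $\mu$ appears in the error estimates only, and
is not an input of the correction. We shall also write
\begin{equation}
\lambda=(1+\beta)/(1-\beta).
\end{equation}

The condition $\beta<1$ excludes self-locking on the uphill pass, and is needed for a
linear law as well. The Johnson-Kendall-Roberts~\cite{jkr} and
Derjaguin-Muller-Toporov (DMT)~\cite{dmt} laws are admissible outside a neighborhood of
pull-off. Kinks and decreasing portions are allowed.

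Under Eq.~\ref{e:adm} the maps $n\mapsto n\mp tf(n)$ are increasing bijections of the
real line, so Eq.~\ref{e:npm} defines $n_\pm$ uniquely. Moreover
$f(n_\pm)-f(s)=\pm t\sigma_\pm f(n_\pm)$ for some secant slopes $|\sigma_\pm|\le\mu$.
Hence $w/f(s)$ lies between $1/(1+\beta)$ and $1/(1-\beta)$, that is,
\begin{equation}
|f(s)-w(s,t)|\le\beta\,w(s,t). \label{e:zero}
\end{equation}
This is a first, rough model-independent correction. It is exact at $t=0$, and from now
on we take $t>0$.

\section{\label{s:offset}Instrumental offset and the chain of contact states}

If the offset were known, the center of the loop would give $f(n_+)-f(n_-)$. Without it
we know only the sum of two friction forces, taken at normal forces that are themselves
unknown.

However, if one of the two contact states is known, the width gives the other. The
uphill state at one load is the downhill state at a higher load, so the argument can be
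repeated. Let $\hat w$ be the measured width on a window of reduced loads, interpolated
so as to be continuous, with
\begin{equation}
|\hat w-w|\le\varepsilon,\qquad 0<\hat w\le\bar w .
\end{equation}
No assumption is made on the statistics of the errors. Fix a normal force $n$ and a
trial value $\phi$ of the friction, put $(n_0,\phi_0)=(n,\phi)$, and define
\begin{equation}
s_k=n_k+t\phi_k,\qquad n_{k+1}=n_k+2t\hat w(s_k),\qquad
\phi_{k+1}=2\hat w(s_k)-\phi_k . \label{e:chain}
\end{equation}
Since $s_k=n_{k+1}-t\phi_{k+1}$, the recursion can also be run backwards. We call the
sequence of points $(n_k,\phi_k)$ a \emph{chain}. For exact data and $\phi=f(n)$ the
whole chain lies on the graph of $f$.

To see what happens otherwise, take any two points with
$n+t\phi=n'-t\phi'=s$, and let $e=\phi-f(n)$ and $e'=\phi'-f(n')$ be their errors. By
Eq.~\ref{e:npm}, $n-n_-=-t[\phi-f(n_-)]$ and $n'-n_+=t[\phi'-f(n_+)]$. Therefore
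\[
e=(1+t\sigma)[\phi-f(n_-)],\qquad e'=(1-t\sigma')[\phi'-f(n_+)],
\]
where $\sigma$ and $\sigma'$ are secant slopes of $f$. Adding, we obtain the exact
relation
\begin{equation}
\frac{e}{1+t\sigma}+\frac{e'}{1-t\sigma'}=\phi+\phi'-2w(s,t),\qquad
|\sigma|,|\sigma'|\le\mu . \label{e:key}
\end{equation}
For two neighbors in a chain the right-hand side is $2(\hat w-w)$. Their errors, taken
in either order, thus satisfy
\begin{equation}
e'=-\rho\,e+\xi,\qquad \lambda^{-1}\le\rho\le\lambda,\qquad
|\xi|\le2(1+\beta)\varepsilon . \label{e:alt}
\end{equation}

The loss of the offset therefore costs one number per chain, and a wrong choice of this
number makes the chain zigzag about the true curve. The corrections below detect the
zigzag in two different ways.

\section{\label{s:one}The topographic correction for an arbitrary law: one tilt}

On a heterogeneous sample each pixel has its own friction law and offers one tilt only.
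In this case we choose $\phi$ so that the chain is locally smooth. The simplest
requirement is that the points $k=-1,0,1$ be collinear. By Eq.~\ref{e:chain} the slopes
of the two segments are $[\phi/\hat w(n-t\phi)-1]/t$ and $[1-\phi/\hat w(n+t\phi)]/t$.
Equating them gives
\begin{equation}
\frac1\phi=\frac12\left[\frac1{\hat w(n+t\phi)}+\frac1{\hat w(n-t\phi)}\right].
\label{e:harm}
\end{equation}
The corrected friction force is the harmonic mean of two measured widths.

More generally, for $r\ge1$ we require the points $k=-r,\dots,r$ to lie on a polynomial
of degree less than $2r$. This means that their highest divided difference vanishes:
\begin{equation}
D_r(\phi)\equiv\sum_{k=-r}^{r}(-1)^kb_k\phi_k=0,\qquad
b_k\propto\prod_{j\ne k}\frac1{|n_k-n_j|},\qquad \sum_kb_k=1 . \label{e:Dr}
\end{equation}
For every $r$ this is one equation in the single unknown $\phi$, and for $r=1$ it is
Eq.~\ref{e:harm}. The construction has a counterpart in numerical analysis.
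Equation~\ref{e:chain} implies $s_{k+1}-s_{k-1}=4t\hat w(s_k)$, which is the explicit
midpoint rule, and Gragg~\cite{gragg} suppressed the alternating error of that rule by a
binomial average.

In Appendix~\ref{a:err} we prove the following.

\medskip\noindent
(A) \emph{Let $f$ be admissible, with a continuous derivative of order $2r$ bounded in
modulus by $M_{2r}$ within a distance $2rt\bar w$ of $n$. Every root $\phi$ of
Eq.~\ref{e:Dr} whose chain uses only measured loads satisfies}
\begin{equation}
|\phi-f(n)|\le\delta_r\equiv
\lambda^r\left[2r\varepsilon+M_{2r}(t\bar w)^{2r}\right]. \label{e:A}
\end{equation}
\emph{Such a root exists if the window contains all loads within
$t[f(n)+\delta_r+2r\bar w]$ of $n$. For Eq.~\ref{e:harm} the bound improves to}
\begin{equation}
|\phi-f(n)|\le(1+\beta)^2\varepsilon+(1+\beta)M_2(t\bar w)^2 . \label{e:A1}
\end{equation}

With exact data, Eq.~\ref{e:harm} is thus exact for every linear law, and
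Eq.~\ref{e:Dr} for every polynomial law of degree less than $2r$. No derivative of the
data is taken, and for small $\beta$ Eq.~\ref{e:harm} hardly amplifies the noise.

Both terms of Eq.~\ref{e:A} are unavoidable. Suppose that the measured width is a
constant $\bar w\ge2\varepsilon$. Put $w_\pm=\bar w\pm\varepsilon$ and consider the two
laws
\begin{equation}
g_\pm(n')=w_\pm\pm a\cos\frac{\pi(n'-n)}{2tw_\pm},\qquad
a=M_{2r}\left(\frac{2tw_-}{\pi}\right)^{2r}. \label{e:cos}
\end{equation}
Both obey $|g_\pm^{(2r)}|\le M_{2r}$, and both are admissible provided
$\pi a\le2\beta w_-$. Since $g_\pm(n')+g_\pm(n'+2tw_\pm)=2w_\pm$, any two normal forces
$n'$ and $n'+2tw_\pm$ solve Eq.~\ref{e:npm} for a common $s$. The widths of the two laws
are therefore exactly $w_\pm$ at all loads, so both laws are compatible with the data.
They differ at $n$ by $2(\varepsilon+a)$. Any method based on the width at this tilt
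must then err, for one of them, by at least
\begin{equation}
\varepsilon+(2/\pi)^{2r}M_{2r}\,[t(\bar w-\varepsilon)]^{2r}. \label{e:low}
\end{equation}
This matches Eq.~\ref{e:A} up to a factor that depends only on $r$ and $\beta$.

\section{\label{s:many}The topographic correction for an arbitrary law: several tilts}

Suppose now that the same law holds at pixels of different tilt, as is assumed in
Ref.~\onlinecite{pod}. Smoothness is then unnecessary, because an error cannot alternate
in sign around a triangle.

Construct the points $k=-1,0,1$ of the chain at tilt $t$. The two outer points are
linked to each other by the tilt and load
\begin{equation}
t'=\frac{n_1-n_{-1}}{\phi_1+\phi_{-1}},\qquad
s'=n_{-1}+t'\phi_{-1}=n_1-t'\phi_1 . \label{e:tp}
\end{equation}
We require them to reproduce the width measured there:
\begin{equation}
C(\phi)\equiv2\hat w(s',t')-\phi_1-\phi_{-1}=0 . \label{e:tri}
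\end{equation}
The principle is that of the three-flat test in optics, where three unknowns are found
from their pairwise sums. On the true curve
$t'/t=1+2\phi_0/(\phi_1+\phi_{-1})$ and
$|\phi_{\pm1}-\phi_0|\le\mu t(\phi_{\pm1}+\phi_0)$, so the tilt needed lies between
$2t/(1+\mu t)$ and $2t/(1-\mu t)$. Appendix~\ref{a:err} gives:

\medskip\noindent
(B) \emph{For any admissible law, every root of Eq.~\ref{e:tri} that uses only measured
loads and tilts satisfies}
\begin{equation}
|\phi-f(n)|\le\delta_\triangle\equiv(1+\beta)(2+\lambda)\,\varepsilon . \label{e:B}
\end{equation}
\emph{A root exists if the data cover the loads and tilts required by all trial values
within $\delta_\triangle$ of $f(n)$. With exact data the only root is $f(n)$.}
\medskip

As $\beta\to0$ the amplification factor in Eq.~\ref{e:B} tends to 3. No method does
better if all tilts are at least some $t_0>0$. Indeed, let $\chi$ be a symmetric
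triangular peak of unit height, centered at $n$, with base $t_0f_0$, where $f_0>0$. The
laws $f_0\pm\varepsilon(4\chi-1)$ are admissible for $\varepsilon\le\mu t_0f_0/8$, and
they exceed $f_0/2$. Hence $n_+-n_->t_0f_0$, and at most one of the two contact states
lies on the peak. All widths of both laws are then within $\varepsilon$ of $f_0$, while
the laws differ at $n$ by $6\varepsilon$.

A faceted sample offers only a few tilts, and one may ask how many are needed. Let
$Z_t$ be the increasing map that sends $n_-$ to $n_+$, that is, one step of the true
chain. The length of this step is $2tw$. In Appendix~\ref{a:three} we prove:

\medskip\noindent
(C) \emph{Let two admissible laws $f$ and $g$ have the same widths on a window
$I=[s_{\min},s_{\max}]$ at three tilts in the ratio $1:2:4$. Suppose that $I$ contains
seven steps of $f$ at the largest tilt $t$, that is, $Z_t^7(s_{\min})\le s_{\max}$. Then
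$f=g$ on $I$. The same holds for any two distinct positive tilts together with a third
one outside a countable set. In contrast, for any two tilts $0<t_1<t_2<1/\mu$ there are
smooth admissible laws that agree only at isolated points and have the same widths at
both tilts for all loads.}
\medskip

This statement has a geometric meaning. By Eqs.~\ref{e:npm} and~\ref{e:w}, $2w(s,t)$ is
the vertical extent of the chord that the line $n-t\phi=s$ cuts from the region
$|\phi|\le f(n)$. The width is thus an X-ray of this region. Gardner and
McMullen~\cite{gm} showed that a planar convex body is determined by its complete
X-rays in four suitable directions. Their theorem does not apply here, since the region
is unbounded, need not be convex, and is seen only through a window. From that theory
we borrow the matching of components of equal area and the use of interlaced figures as
counterexamples. The use of $p$-adic valuations to select good directions is due to
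Gardner and Gritzmann~\cite{gg}.

\section{\label{s:protocol}Measurement protocol and data analysis}

The data required are those of Ref.~\onlinecite{pod}, namely the topographic, Trace and
Retrace signals along a line scanned at a sequence of loads. The topography of the
neighboring lines is also needed, to obtain $q$.

At each pixel, Eqs.~\ref{e:st} and~\ref{e:W} convert the measured curve $W(L)$ into
$\hat w(s)$. Equation~\ref{e:harm} is then solved for each normal force of interest.
Bisection suffices, since the smallest and largest widths in the window bracket a root.
If the curvature term in Eq.~\ref{e:A1} exceeds the noise, Eq.~\ref{e:Dr} with $r\ge2$
is used instead. The procedure is local in the load, so the window may be restricted to
a few steps around $n$ when $\bar w$ and $\beta$ are evaluated. The output is a friction
law for each pixel.

On a homogeneous sample the pixels can be sorted by $t$ to give $\hat w(s,t)$, and
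Eq.~\ref{e:tri} removes the curvature term altogether. Errors of calibration and of
slope enter through $\varepsilon$, as shown at the end of Appendix~\ref{a:err}.

\section{\label{s:results}Results and discussion}

We first consider the law $f=\mu(n+A)+c$ of Ref.~\onlinecite{pod}. For $\kappa=0$,
Eqs.~\ref{e:npm}--\ref{e:W} give
\begin{equation}
W=\frac{\mu SL+c+\mu A}{\cos\theta\,(1-\mu^2S^2\sin^2\theta)} . \label{e:lin}
\end{equation}
At $q=0$ one has $S=1/\cos\theta$, and this is the central formula of that work.
Equation~\ref{e:harm} inverts it exactly. For small slopes the apparent friction
coefficient $dW/dL$ exceeds $\mu$ by the fraction $(1+\mu^2)p^2+q^2/2$. On an isotropic
surface with low friction, a correction that ignores $q$ therefore leaves about one
third of the mean bias. At a pixel with $p=0$ and a transverse tilt of $40^\circ$ it
leaves an error of 31\%.

Podest\`a \etal\ remarked that a linear $W(L)$ curve is necessary but not sufficient for
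a linear law. Equation~\ref{e:cos} confirms this, and (A) supplies the missing converse.
If a straight line approximates $w$ within $\varepsilon$, we may take that line as
$\hat w$. The corresponding linear law then solves Eq.~\ref{e:Dr} for every $r$, so it
is within $\delta_r$ of the true law wherever (A) applies.

As a nonlinear example, take the DMT law $f\propto n^{2/3}$, with $n$ and $s$ counted
from pull-off. Over an eightfold range of loads any straight line is wrong by more than
5\% somewhere. To see this, note that $n^{2/3}$ equals $9/4$ at $n=27/8$, where the chord
between $n=1$ and $n=8$ equals $113/56$. A uniform relative error $\delta$ requires
$113(1+\delta)\ge126(1-\delta)$, or $\delta\ge13/239$. This error persists with perfect
data.

For comparison, suppose that $tf(n)/n\le0.02$, which corresponds to a friction-to-load
ratio of about 0.055 at a tilt of $20^\circ$. We use the window $[0.88n,1.12n]$, whose
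contact states lie in $[0.85n,1.15n]$. There
\[
t\bar w\le0.022\,n,\qquad \beta\le0.0141,\qquad
M_2\le0.28\,f(n)/n^2,\qquad M_4\le1.19\,f(n)/n^4 .
\]
With perfect data the relative error is then below $1.4\times10^{-4}$ for $r=1$ and below
$3\times10^{-7}$ for $r=2$. The choice of a friction model no longer limits the accuracy.

At such low friction most of the gain comes from the change of variables, as
Eq.~\ref{e:zero} shows. The chain becomes important at high friction. For $\mu=0.7$, the
value reported for copper in Ref.~\onlinecite{marsden}, a tilt of $30^\circ$ makes $w$
exceed $f$ by about 20\% even for a linear law.

The analysis has limits. It does not describe collisions with sharp edges, wear during
the load ramp, or the immediate neighborhood of pull-off, and it does not replace the
calibration of the cantilever. Statement (C) concerns uniqueness only; with noisy data
one should rely on (A) or (B). The protocol remains to be tested experimentally.

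\section{\label{s:concl}Conclusions}

We have shown that a model-independent topographic correction is possible without the
instrumental offset. The loop width fixes the friction law up to an error that alternates
in sign along a chain of contact states. At a single pixel this error is removed to
within the optimal bound, up to a constant factor, and at lowest order the correction is
a harmonic mean of two widths. A suitable range of tilts removes the error exactly and
stably. Three suitable tilts are enough for uniqueness, and two non-zero tilts are not.

The friction regime of a corrugated sample, which the linear correction must assume, can
therefore be inferred from essentially the same measurements.

\appendix

\section{\label{a:err}Error analysis}

\emph{One tilt.} Let $e_k=\phi_k-f(n_k)$. Then
\begin{equation}
D_r=B+\sum_k(-1)^kb_ke_k,\qquad B=\sum_k(-1)^kb_kf(n_k). \label{e:split}
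\end{equation}
The $n_k$ increase by steps of at most $2t\bar w$. Hence
\[
\sum_k\prod_{j\ne k}\frac1{|n_k-n_j|}\ge
\sum_k\frac{(2t\bar w)^{-2r}}{(r+k)!\,(r-k)!}=\frac{(t\bar w)^{-2r}}{(2r)!}.
\]
Up to a sign, $B$ is the divided difference $f[n_{-r},\dots,n_r]$ divided by the sum on
the left. By the mean value theorem this divided difference is at most $M_{2r}/(2r)!$ in
modulus, so
\begin{equation}
|B|\le M_{2r}(t\bar w)^{2r}. \label{e:bias}
\end{equation}
Applying Eq.~\ref{e:alt} repeatedly, from the point $k$ to the point $0$, we find
\begin{equation}
(-1)^ke_k=R_k(e_0-\zeta_k),\qquad R_k\ge\lambda^{-|k|},\qquad
|\zeta_k|\le2(1+\beta)\varepsilon\sum_{j=0}^{|k|-1}\lambda^j. \label{e:prop}
\end{equation}
Since $1+\beta\le\lambda$, we have $|\zeta_k|\le2r\lambda^r\varepsilon$. Put
$R=\sum_kb_kR_k\ge\lambda^{-r}$. Equations~\ref{e:split}--\ref{e:prop} give
\begin{equation}
|D_r/R-e_0|\le|B|/R+\max_k|\zeta_k|\le\delta_r . \label{e:sign}
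\end{equation}
At a root this is Eq.~\ref{e:A}.

For existence, note that $s_0=n+t\phi$, $s_{-1}=n-t\phi$ and
$s_{k+1}-s_{k-1}=4t\hat w(s_k)$. The loads used, those with $-r\le k<r$, therefore obey
$|s_k-n|\le t|\phi|+2rt\bar w$. Under the condition in (A), $D_r$ is thus defined and
continuous for $|\phi-f(n)|\le\delta_r$. By Eq.~\ref{e:sign} it is non-positive at the
lower end of this interval and non-negative at the upper end, so it has a root.

For $r=1$ one has $b_0=b_1+b_{-1}=1/2$. Expressing $e_{\pm1}$ through $e_0$ by
Eq.~\ref{e:alt}, we obtain at a root
\[
\tfrac12(1+\lambda^{-1})\,|e_0|\le|B|+(1+\beta)\varepsilon .
\]
The prefactor equals $1/(1+\beta)$, which proves Eq.~\ref{e:A1}.

\emph{The triangle.} Equation~\ref{e:key}, applied to the outer points at the tilt $t'$,
gives
\[
C=2\eta-a_{-1}e_{-1}-a_1e_1,\qquad |\eta|\le\varepsilon,\qquad a_{\pm1}\ge1/(1+\beta).
\]
Insert Eq.~\ref{e:prop} with $k=\pm1$ and put
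$R=a_{-1}R_{-1}+a_1R_1\ge2/[(1+\beta)\lambda]$. Then
\[
|C/R-e_0|\le2\varepsilon/R+2(1+\beta)\varepsilon\le\delta_\triangle .
\]
This proves Eq.~\ref{e:B}. Existence follows from the change of sign, as before.

\emph{Errors in load and tilt.} Let $u=f(s\pm tu)$ be a friction force at the nominal
values $(s,t)$, and let $\tilde u$ be the one at the actual values
$(s+\delta s,t+\delta t)$. Then
$|u-\tilde u|\le\mu(|\delta s|+t|u-\tilde u|+\tilde u|\delta t|)$. Averaging over the two
passes, we find that these errors add at most
\begin{equation}
\mu\,(|\delta s|+\tilde w\,|\delta t|)/(1-\beta)
\end{equation}
to $\varepsilon$, where $\tilde w$ is the actual width. Errors in the lateral sensitivity
or in the prefactor of Eq.~\ref{e:W}, and any change of the offset between Trace and
Retrace, are errors in $\hat w$ and add to $\varepsilon$ directly.

\section{\label{a:three}The minimal number of tilts}

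\subsection{Three tilts suffice}

Let $Z_1,Z_2,Z_3$ be the step maps of $f$ at three distinct positive tilts
$t_1,t_2,t_3$, and let $Z$ be the one for the largest tilt. From
$Z_i(n)-t_if(Z_i(n))=n+t_if(n)$ we have $n<Z_i(n)\le Z(n)$. Put $d=f-g$ and suppose that
$d$ does not vanish identically on $I$.

\emph{Lobes.} If $n$ and $Z_i(n)$ lie in $I$, so does the load $n+t_if(n)$ between them.
We apply Eq.~\ref{e:key} to these two points of the graph of $f$, with $g$ in the role of
the true law. The right-hand side vanishes, so
\begin{equation}
\operatorname{sgn}d(Z_i(n))=-\operatorname{sgn}d(n). \label{e:sgn}
\end{equation}
Call a \emph{lobe} a closed interval in $I$ such that $d$ vanishes at its ends and
nowhere inside. By Eq.~\ref{e:sgn}, the image of a lobe under $Z_i$ or $Z_i^{-1}$ is a
lobe of opposite sign whenever it is contained in $I$.

These maps also preserve the area $\int|d|\,dn$ of a lobe $\ell$. Let $J$ be the interval
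of loads whose downhill state lies in $\ell$, and hence whose uphill state lies in
$Z_i\ell$. It is the same interval for $f$ and $g$, because the two laws agree at the
ends. Changing variables by Eq.~\ref{e:npm}, we get
\[
2\int_Jw\,ds=\int_\ell f\,(1+t_if')\,dn+\int_{Z_i\ell}f\,(1-t_if')\,dn .
\]
The integrals of $ff'$ depend only on the end values. Subtracting the same identity for
$g$ gives $\int_\ell d+\int_{Z_i\ell}d=0$, as claimed.

\emph{Reduction to linear recurrences.} Take a point of $I$ where $d\ne0$, and let $m_0$
be the first point of its $Z$-orbit in $I$. Then $m_0<Z(s_{\min})$, so the points
$m_j=Z^j(m_0)$ with $0\le j\le6$ lie in $I$. The sign of $d$ alternates on them, and
therefore $m_1,\dots,m_5$ lie inside five lobes.

Only finitely many lobes have the same area as the one containing $m_1$. Number them
consecutively from left to right as $\ell_j$, with $m_1\in\ell_0$. Those whose image
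under $Z_i$ is contained in $I$ form an initial segment of this list. Those whose
preimage is contained in $I$ form a final segment. Since $Z_i$ maps the first segment
onto the second and preserves the order, it acts as a shift,
$Z_i\ell_j=\ell_{j+k_i}$, whenever both lobes exist. Here $1\le k_i\le k$, where $k$ is
the shift of $Z$, and the list extends at least to $\ell_{4k}\ni m_5$. Keeping only the
indices divisible by $\gcd(k_1,k_2,k_3)$ and renumbering, we may assume that this divisor
is 1.

Let $x_j$ be the left end of $\ell_j$. Then
$x_{j+k_i}-x_j=t_i[f(x_{j+k_i})+f(x_j)]$. On the polynomials of degree at most $4k$ in a
variable $z$, define three linear functionals by
\[
X(z^j)=x_j,\qquad Y(z^j)=f(x_j),\qquad \Sigma(z^j)=\text{sign of $d$ in }\ell_j .
\]
With $P_i^\pm=z^{k_i}\pm1$, the recurrences and the change of sign become
\begin{equation}
X(UP_i^-)=t_i\,Y(UP_i^+),\qquad \Sigma(UP_i^+)=0 \label{e:func}
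\end{equation}
for every polynomial $U$ of degree at most $4k-k_i$.

All the $k_i$ are odd. Otherwise one of them, $k_i$, is odd and another, $k_l$, is even.
A common root of $P_i^+$ and $P_l^+$ would satisfy both $z^{k_ik_l}=1$ and
$z^{k_ik_l}=-1$, so these polynomials are coprime. Thus $1=UP_i^++VP_l^+$ with both terms
of degree below $2k$. This gives $\Sigma(1)=0$, which is false.

Now put
\[
Q_l=t_lP_1^-P_l^+-t_1P_l^-P_1^+,\qquad l=2,3 .
\]
These polynomials have degree $k_1+k_l\le2k$ and vanish at $z=\pm1$. By
Eq.~\ref{e:func}, $X$ vanishes on all their multiples of degree at most $4k$. By
B\'ezout's identity it therefore vanishes on their greatest common divisor. We show that
this divisor is $z^2-1$. It then follows that $x_2=x_0$, a contradiction.

\emph{Common roots.} Since the $k_i$ are odd,
\begin{equation}
Q_3'(1)=2(t_3k_1-t_1k_3),\qquad Q_3'(-1)=2(t_1k_1-t_3k_3). \label{e:simple}
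\end{equation}
If both are non-zero, $\pm1$ are simple roots of the common divisor. Let $z\ne\pm1$ be
another common root. If $P_1^-(z)=0$, then all $P_i^-(z)$ vanish and $z=1$. If
$P_1^+(z)=0$, then all $P_i^+(z)$ vanish and $z=-1$. Hence $P_1^\pm(z)\ne0$. Since
$P_l^+$ and $P_l^-$ never vanish together, $Q_l(z)=0$ shows that neither vanishes, and
\begin{equation}
\tau(k_1):\tau(k_2):\tau(k_3)=t_1:t_2:t_3,\qquad
\tau(m)=\frac{z^m-1}{z^m+1}. \label{e:ratio}
\end{equation}
For given $t_1$, $t_2$ and $k_i$, each of the finitely many roots of $Q_2$ allows at most
one value of $t_3$ in Eq.~\ref{e:ratio}. Equation~\ref{e:simple} excludes at most two
more values. Taking the union over all $k_i$, we obtain uniqueness for $t_3$ outside a
countable set.

Finally let $t_1:t_2:t_3=1:2:4$. The quantities in Eq.~\ref{e:simple} are non-zero by
parity. A root $z$ of $Q_2$ is algebraic, so we may extend the 2-adic absolute value
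$|\cdot|_2$ to $\mathbb Q(z)$. If $|z^{k_i}-1|_2\ge1$, then
$|z^{k_i}+1|_2=|z^{k_i}-1|_2$ because $|2|_2<1$, and so $|\tau(k_i)|_2=1$.

If instead $v=z^{k_i}$ satisfies $|v-1|_2<1$, then for odd $m$ each quotient
$(v^m\mp1)/(v\mp1)$ is a sum of $m$ terms congruent to 1 modulo the maximal ideal. It
therefore has absolute value 1, and $|\tau(mk_i)|_2=|\tau(k_i)|_2$. For two indices $i$
and $l$ of this second kind it follows that
\[
|\tau(k_i)|_2=|\tau(k_ik_l)|_2=|\tau(k_l)|_2 .
\]
The three numbers $|\tau(k_i)|_2$ thus take at most two values. But Eq.~\ref{e:ratio}
requires them to be in the ratio $1:\frac12:\frac14$. There is no further common root,
and $f=g$ on $I$.

\subsection{Two tilts do not suffice}

For $0<m<\mu$ put $u_i=\operatorname{artanh}(mt_i)$, $i=1,2$. The ratio $u_2/u_1$ is
analytic on $0<m<1/t_2$ and diverges at the upper end, so it is not constant on
$(0,\mu)$. Ratios of odd integers are dense. We can therefore choose $m<\mu$ and
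$\omega>0$ so that $2\omega u_1$ and $2\omega u_2$ are both odd multiples of $\pi$.

Let $G_\pm(u)=f_0(1\pm a\cos\omega u)$, with $f_0>0$ and with $a>0$ so small that
$|G_\pm'|<G_\pm$. Define two laws parametrically by
\begin{equation}
n=G_\pm(u)\,\frac{\sinh u}{m},\qquad f=G_\pm(u)\cosh u .
\end{equation}
On each curve $n$ increases with $u$, $f$ is positive, and
\[
\left|\frac{df}{dn}\right|
=m\left|\frac{\tanh u+G_\pm'/G_\pm}{1+(G_\pm'/G_\pm)\tanh u}\right|<m .
\]
Both laws are thus smooth and admissible. Since $mn/f=\tanh u$, they meet only where
$\cos\omega u=0$.

By construction $G_\mp(u+2u_i)=G_\pm(u)$. At the tilt $t_i=\tanh(u_i)/m$, the point $u$
of either law is the downhill state at the load
\[
s=G_\pm(u)\,\frac{\sinh(u+u_i)}{m\cosh u_i},
\]
and the point $u+2u_i$ of the other law is the uphill state at the same load. Their
friction forces differ by
\[
G_\pm(u)\,[\cosh(u+2u_i)-\cosh u]=ms\sinh2u_i .
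\]
Call the two laws $f$ and $g$, and let subscripts denote their uphill and downhill values
at the load $s$. We have found $g_+-f_-=ms\sinh2u_i=f_+-g_-$. Hence
$f_++f_-=g_++g_-$, and the widths coincide for all $s$ at both tilts. This completes the
proof of (C).

\end{document}
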